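# Parameter estimation in subsystems of extended lattices: The elimination approach with the fewest sensors and snapshots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much data is needed to estimate the parameters of a subsystem whose exterior is not observed. For a logistic coupled map lattice with generic site-dependent weights, on any infinite connected graph of finite degrees, the least number of sensors is one more than the size of the smallest cut around the subsystem. On a chain, three sensors determine the weights of all sites between the outer two. With $N$ enclosed sites and $p$ parameters, $N+p+1$ snapshots give global uniqueness, whereas $N+p-1$ determine no parameter. For the finite-difference Gray–Scott model observed in one species, five sensors are necessary, and five sensors with seven snapshots determine all four parameters. Under Gaussian measurement noise of any unknown strength, $T$ exciting records give estimates with error of order $T^{-1/2}$, without initial guesses.

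## I. Introduction

A spatially extended system [1] can rarely be measured everywhere. One usually sees a subsystem that is driven by an unobserved exterior and whose parameters may vary from site to site. Ghosh, Ravi Kumar and Kulkarni [2] showed numerically that Karhunen–Loève and Galerkin multiple shooting can recover parameters from such data. They obtained the three parameters of a logistic coupled map lattice (CML) from 31 adjacent sites, and two Gray–Scott parameters from one species on 80 sites. Their subsystem sizes were chosen empirically, and an inhomogeneous lattice had to be perturbed before estimation succeeded. Here we find the exact number of sensors for both models. For the CML we also locate the required record length to within one snapshot. Every site may have its own parameters, and no perturbation is needed.

Later estimation methods use synchronization [3], weak-form regression [4] and neural networks [5], and hidden network trajectories have been reconstructed from partial observations [6]. The closest identifiability theorem that we know is due to Vanelli and Hendrickx [7]. It gives local uniqueness of the weights on a known graph, for almost all analytic node maps, from the full input-output map of a network started at rest. Global uniqueness is known for sigmoidal networks [8,9] and polynomial residual networks [10], again from the full input-output map. Regarding the amount of data, Sontag [11] showed that $r+1$ generic, separately chosen experiments distinguish a vector of $r$ parameters from all those that can be distinguished from it at all. Delay embedding theorems give related counts along an orbit, but perturb the observable or the map [12]. Our results give global uniqueness for a fixed model and fixed sensors, from one passive record with unknown initial state, together with lower bounds.

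Section II presents the algebraic tools and the treatment of noise. Section III applies them to the CML, first for the number of snapshots and then for the number of sensors. Section IV treats the reaction-diffusion system with scalar data. All results are analytical.

## II. Elimination approach

We consider lattices with polynomial update rules and parameter vector $\mu$. A *record* consists of the sensor readings at $M$ consecutive times $n=0,\dots,M-1$. A *fit* is a parameter vector together with a solution of the model that reproduces the record. Fits may be complex, and are marked by primes.

Numbers are called *generic* if they are algebraically independent over $\mathbb Q$, or over a stated countable field. The exceptions lie in countably many hypersurfaces. Genericity therefore has probability one under any law whose finite-dimensional marginals have densities.

The study of identifiability through the field generated by the observations, and through elimination, goes back to Refs. [13,14]. We use three standard consequences of field theory [15].

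**(F1)** Polynomials evaluated at a generic point are algebraically independent if and only if their Jacobian there has full row rank.

**(F2)** Let $k\subset\mathbb C$ be a countable field. A number with finitely many images under the automorphisms of $\mathbb C$ that fix $k$ is algebraic over $k$, and a number with one image lies in $k$. An automorphism that fixes the record turns the true solution into a fit. Hence a parameter shared by all fits is a rational function of the record.

**(F3)** Let blocks of numbers $s_1,s_2,\dots$ be jointly algebraically independent over $k$, and adjoin any $D$ further numbers to $k$. Call $s_i$ *fresh* if it remains algebraically independent over the field generated by the enlarged field and $s_1,\dots,s_{i-1}$. Then at most $D$ blocks are not fresh, because transcendence degree is additive. This is the algebraic form of the dimension count in Ref. [11].

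Hidden sites will be separated by their branch points. This is in the spirit of Fefferman's use of complex singularities [9], and rests on the classical independence of square roots.

**Lemma 1.** Let $K\subset\mathbb C$ be algebraically closed, and let $t=(t_1,\dots,t_m)$ be algebraically independent over $K$. Call $\xi$ a *root* if $\xi^2$ is a nonconstant affine function of $t$ with coefficients in $K$. Among finitely many roots that are pairwise nonproportional over $K$, the sign of any one can be reversed by an automorphism that fixes $K(t)$ and the others. In particular, these roots and $1$ are linearly independent over $K$.

*Proof.* Their squares are distinct primes of $K[t]$, so no nonempty product of them is a square in $K(t)$. By Kummer theory [15], every choice of signs is an automorphism. Reversing one sign in a linear relation shows that the corresponding coefficient vanishes. ∎

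We next show how uniqueness leads to an estimator for noisy data. Suppose that a parameter satisfies $\vartheta=P(r)/Q(r)$ at a generic record $r$, where $P$ and $Q$ are polynomials. Suppose also that some nonzero polynomial $R$ vanishes at that record, and choose $R$ of least degree. These polynomials do not depend on $\mu$, and can be computed once by elimination. By genericity,
$$P(r)=\vartheta Q(r),\qquad R(r)=0 \tag{1}$$
hold for every record. Neither $Q$ nor $\nabla R$ vanishes at a generic record.

Let $r_1,\dots,r_T$ be records from separate runs, or from disjoint stretches of one run. We observe $\tilde r_t$, in which each entry carries an independent $N(0,\sigma^2)$ error that is independent of the dynamics. Call the records *exciting* if they are bounded and
$$\liminf_{T\to\infty}\frac1T\sum_{t=1}^T G(r_t)^2>0 \tag{2}$$
for each real polynomial $G$ that does not vanish on all records of the true system. Only $Q$ and one component of $\nabla R$ will be used.

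Following the adjusted least squares method [16], define
$$H_s=e^{-s\nabla^2/2},\qquad \langle G\rangle_s=\frac1T\sum_{t=1}^T(H_sG)(\tilde r_t).$$
The exponential series terminates on polynomials. Let $\hat s$ be the least nonnegative zero of $s\mapsto\langle R^2\rangle_s$, and set
$$\hat\vartheta=\frac{\langle PQ\rangle_{\hat s}}{\langle Q^2\rangle_{\hat s}}, \tag{3}$$
with $\hat\vartheta=0$ if this is undefined.

**Theorem 1.** For generic $\mu$, exciting records and any unknown $\sigma>0$, we have $\hat\vartheta-\vartheta=O_P(T^{-1/2})$. For independent runs with a common bounded initial law, no estimator has a faster rate uniformly on a neighborhood of $\mu$.

*Proof.* Condition on the true records. For $\tau\ge0$ and a standard Gaussian vector $\zeta$, we have $(H_{-\tau}G)(r)=E\,G(r+\sqrt\tau\,\zeta)$. Hence
$$E\langle G\rangle_s=\frac1T\sum_t(H_{s-\sigma^2}G)(r_t).$$
Moreover, $\langle G\rangle_s$ is a polynomial in $s$ of fixed degree. Its coefficients are averages of independent terms with bounded means and variances, so they differ from their means by $O_P(T^{-1/2})$.

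Put $\tau=\sigma^2-s$. By Eq. (1), uniformly in $T$,
$$E\langle R^2\rangle_s=\frac\tau T\sum_t|\nabla R(r_t)|^2+O(\tau^2).$$
For $\tau>0$, the function $E\,R(r+\sqrt\tau\,\zeta)^2$ is positive and continuous in $(r,\tau)$. By Eq. (2) and compactness, there are $c,\tau_0>0$ such that, for large $T$, the mean $E\langle R^2\rangle_s$ is at least $c\tau$ on $0\le\tau\le\sigma^2$ and at most $c\tau$ on $-\tau_0\le\tau\le0$. Thus $\hat s=\sigma^2+O_P(T^{-1/2})$. It follows that
$$\langle Q(P-\vartheta Q)\rangle_{\hat s}=O_P(T^{-1/2}),\qquad \langle Q^2\rangle_{\hat s}=\frac1T\sum_tQ(r_t)^2+O_P(T^{-1/2}).$$
Dividing proves the first claim.

For the second, parameters at distance $\delta$ produce, from the same initial data, records at distance $O(\delta)$. By convexity, the Kullback–Leibler divergence between the two laws of the observations is $O(T\delta^2/\sigma^2)$. Le Cam's two-point bound [17], with $\delta$ a small multiple of $T^{-1/2}$, completes the proof. ∎

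## III. Parameter estimation using elimination for CML

Consider the CML
$$x_j(n+1)=\sum_k\gamma_{jk}\,[1-F_kx_k(n)^2]=1-\sum_kw_{jk}\,x_k(n)^2, \tag{4}$$
where $k$ runs over $j$ and its neighbors, $\sum_k\gamma_{jk}=1$, and $w_{jk}=\gamma_{jk}F_k$. We call the $w_{jk}$ the weights of site $j$. The model of Ref. [2] is the chain with left, central and right weights
$$w_-=F(D_c+D_d/2),\qquad w_0=F(1-D_d-D_c),\qquad w_+=FD_d/2 .$$

Let $\Omega$ be a connected set of $N$ sites with state $x(n)$, and let $z(n)$ be the state of its outer boundary $\Gamma$. With squares taken componentwise,
$$x(n+1)=\mathbf 1-Wx(n)^2-Bz(n)^2. \tag{5}$$
We place sensors on $\Gamma$ and at one site $o\in\Omega$, and write $y(n)=x_o(n)$. For now $z$ is treated as a generic signal. Lemma 3 will show that the exterior lattice supplies such a signal by itself.

If $W$ is invertible, Eq. (5) can be read backward:
$$x(n)^2=W^{-1}[\mathbf 1-x(n+1)]-Zz(n)^2,\qquad Z=W^{-1}B. \tag{6}$$
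Let $a$ be row $o$ of $W^{-1}$, let $Z_j$ be row $j$ of $Z$, and put $q_j=a_j^2Z_j$. The weights are *regular* if $W$ is invertible and the $N$ vectors $q_j$ are nonzero and distinct.

Let the weights be polynomials, with rational coefficients, in $p$ parameters $\mu$. We call this class *admissible* if:

- $\mu$ is a rational function of the weights;
- the class is closed under multiplying all weights by a common factor;
- some member, and hence the generic member, is regular;
- $Z_o$ is not constant on the class.

The following three classes are admissible, for any position of $o$.

*(i) The homogeneous chain*, with $\Omega=\{1,\dots,N\}$ and $p=3$. The first two conditions are clear. Take $w_\pm>0$ and write $w_0=2\sqrt{w_-w_+}\cos\theta$. The leading $k\times k$ minor of $W$ is $J_k=(w_-w_+)^{k/2}\sin[(k+1)\theta]/\sin\theta$. For $i\le j$,
$$(W^{-1})_{ij}=(-w_+)^{j-i}\frac{J_{i-1}J_{N-j}}{J_N},\qquad (W^{-1})_{ji}=(-w_-)^{j-i}\frac{J_{i-1}J_{N-j}}{J_N}.$$
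The ratio of the two entries of $Z_j$ is therefore a nonzero constant times
$$\frac{\sin[(N+1-j)\theta]}{\sin j\theta}=\sin[(N+1)\theta]\cot j\theta-\cos[(N+1)\theta].$$
If $\theta$ is imaginary, zero (as a limit), or an irrational multiple of $\pi$, then no $J_k$ vanishes and these ratios are distinct. The weights are then regular. Finally, the left entry of $Z_o$ vanishes at $w_-=0$, but not identically.

All four parameter sets in Fig. 1 of Ref. [2] are regular for every $N$. Three have $\cos\theta=3/2$ or $1$. The convective one has $2\cos2\theta=-11/10$, which is not an algebraic integer, so $\theta/\pi$ is irrational.

*(ii) The chain with site-dependent $F_0,\dots,F_{N+1}$* and common $D_d,D_c$, with $N\ge2$ and $p=N+4$. Ratios within the columns of $W$ give $D_d$ and $D_c$, and the weights then give the $F_j$. This class contains class (i).

*(iii) Independent weights $w_{jk}$ on any graph*, with $p=3N$ on a chain. Take weight $1$ on the diagonal and a small $\epsilon$ on every bond. The leading terms of $a_j$ and of the entries of $Z_j$ are sums over shortest paths, with a common sign, so $q_j\ne0$. Multiplying column $j\ne o$ of $W$ by $s$ divides $q_j$ by $s$ and leaves the other $q_i$ unchanged. The $q_j$ can thus be made distinct. Rescaling $B$ changes $Z_o$.

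**Theorem 2.** Consider an admissible class, let $D=N+p$, and let $\mu$, $x(0)$ and $z$ be generic.

(a) With $D+1$ snapshots, every fit has the true weights and the true states $x(n)$, $n\ge1$, up to a relabeling of the unobserved sites.

(b) With $D$ snapshots there are finitely many fits.

(c) With fewer snapshots, any chosen parameter takes all values near its true value among the real fits.

(d) Let $\mu$ instead be any regular parameter, with $x(0)$ and $z$ generic over $\mathbb Q(\mu)$. With $M=3(D+1)$ snapshots, every fit with invertible $W'$ has the true weights and the true state $x(M)$, up to relabeling.

On a chain or on $\mathbb Z^d$, with nonzero bond weights, the relabeling is the identity. To see this, note that it fixes $\Gamma$ and maps bonds to bonds, and use induction on the first coordinate. The left neighbor of $j$ is fixed, and so are its other neighbors in $\Omega$. Hence $j$ is fixed.

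Applied to the class of all matrices $W$ and $B$, part (d) also recovers the wiring of a regular network with $N$ sites when the wiring is unknown.

For the proof, extend $z$ to an infinite generic sequence. By Eq. (6), $x(0)$ is algebraic over $\mathbb Q(\mu,x(n),z)$. So, for each $n$, the entries of $x(n)$ and $z$ are algebraically independent over $\mathbb Q(\mu)$. Put $k_n=\mathbb Q(z(n),z(n+1),\dots)$. Given a fit, let $K_n$ be the algebraic closure of
$$k_{n+1}\big(\mu,\mu',x(n+1),x'(n+1)\big).$$
Call the time $n$ fresh if $z(n)$ is algebraically independent over $K_n$. The key fact is that three consecutive fresh times identify the whole subsystem, whatever its size.

**Lemma 2.** Let $\mu$ be regular, let $x(0)$ and $z$ be generic over $\mathbb Q(\mu)$, and let $W'$ be invertible. For times within the record:

1. If $n$ is fresh, then $Z'_o=Z_o$.
2. If $n$ and $n+1$ are fresh, then $q'_j=q_j$ for all $j$, after a relabeling that fixes $o$.
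3. If $n$, $n+1$ and $n+2$ are fresh, then after this relabeling $W'=W$, $B'=B$ and $x'(n+1)=x(n+1)$.

*Proof.* (1) Since $y'(n)=y(n)$, component $o$ of Eq. (6) has the same value in both systems. Comparing coefficients of $z(n)^2$ over $K_n$ gives $Z'_o=Z_o$ and
$$a\cdot[\mathbf 1-x(n+1)]=a'\cdot[\mathbf 1-x'(n+1)]. \tag{7}$$

(2) Apply Lemma 1 with $K=K_{n+1}$ and $t=z(n+1)^2$. By Eq. (6), each $x_j(n+1)$ is a root, and each $x'_i(n+1)$ is a root or lies in $K$.

The roots $x_j(n+1)$ are pairwise nonproportional. Indeed, a relation $x_j(n+1)=\lambda x_l(n+1)$ with $\lambda\in K$ would give $Z_j=\lambda^2Z_l$. Then $\lambda$ would be algebraic over $\mathbb Q(\mu)$, contradicting the independence of the entries of $x(n+1)$.

Every $a_j$ is nonzero, so Eq. (7) forces each $x_j(n+1)$ to be proportional to some $x'_i(n+1)$. There are $N$ of each, so this matching is a bijection. It matches $o$ with $o$, since $y'=y$. After relabeling, $x'(n+1)=\Lambda x(n+1)$ with $\Lambda=\mathrm{diag}(\lambda_j)$. Comparing coefficients in Eqs. (7) and (6) gives
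$$a_j=\lambda_ja'_j,\qquad Z'=\Lambda^2Z, \tag{8}$$
$$W'^{-1}[\mathbf 1-x'(n+2)]=\Lambda^2W^{-1}[\mathbf 1-x(n+2)]. \tag{9}$$
Equation (8) implies $q'_j=q_j$.

(3) Repeat step (2) one time later. The matching is the same because the $q_j$ are distinct, and the factors $\lambda_j=a_j/a'_j$ are then also the same. Thus $x'(n+2)=\Lambda x(n+2)$. The numbers $1$ and $x_j(n+2)$ are linearly independent over $K_{n+2}$, which contains the $\lambda_j$. Equation (9) therefore gives
$$W'^{-1}\Lambda=\Lambda^2W^{-1},\qquad W'^{-1}\mathbf 1=\Lambda^2W^{-1}\mathbf 1=W'^{-1}\Lambda\mathbf 1 .$$
Hence $\Lambda=I$, so $W'=W$ and $B'=W'Z'=B$. ∎

*Proof of Theorem 2.* We begin with (d). By Eqs. (5) and (6), for $n<M$ the field $K_n$ is the algebraic closure of the field generated by $k_M(\mu,x(M))$, the $D$ numbers $\mu',x'(M)$, and $z(n+1),\dots,z(M-1)$. Apply (F3) to the blocks $z(M-1),\dots,z(0)$. At most $D$ times are not fresh, so one of $D+1$ disjoint consecutive triples is entirely fresh. Lemma 2 proves (d).

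Now let $\mu$ be generic. We claim that, if $b_1,\dots,b_e\in\mathbb Q(\mu)$ are algebraically independent, then for every $n$
$$b_1,\dots,b_e,\;y(n),\dots,y(n+D-e-1)\quad\text{are algebraically independent over }k_n. \tag{10}$$

A fit produced by an automorphism has invertible $W'$. By (d) and (F2), the weights and a late state are therefore algebraic over $k_0(y(0),y(1),\dots)$. So are $\mu$ and, by Eq. (6), $x(0)$. The whole sequence $y$ thus has transcendence degree $D-e$ over $k_0(b)$.

The time shift is a field embedding that fixes $\mu$, because $\mu,x(1),z(1),z(2),\dots$ are again generic. If $y(l)$ is algebraic over $k_0(b,y(0),\dots,y(l-1))$, repeated shifts show that every later $y$ is too. This requires $l\ge D-e$, which proves (10) for $n=0$. Shifting gives it for all $n$.

For (b), take $e=0$. For any fit, the $D$ independent numbers $y(0),\dots,y(D-1)$ lie in $k_0(\mu',x'(0))$, a field generated by $D$ numbers. Hence every fit is algebraic over the countable field $k_0(y(0),\dots,y(D-1))$. The fits form a countable complex algebraic set, which must be finite.

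For (c), take $e=1$ and $b_1=\mu_i$. By (F1), the map $(\mu,x(0))\mapsto(\mu_i,y(0),\dots,y(D-2))$ has nonzero Jacobian. The inverse function theorem gives the required fits.

For (a), consider a fit of $y(0),\dots,y(D)$. Suppose that $\mathbb Q(\mu)\cap\mathbb Q(\mu')$ contains $e\le2$ algebraically independent numbers $b_i$. By (10),
$$b_1,\dots,b_e,\;y(e+1),\dots,y(D)$$
are $D$ independent numbers over $k_{e+1}$. They lie in both of the fields
$$k_{e+1}(\mu,x(e+1))\quad\text{and}\quad k_{e+1}(\mu',x'(e+1)),$$
each of which is generated by $D$ numbers. Therefore $\mu'$ is generic, so $W'$ is invertible, and both fields have algebraic closure $K_e$. Since $z(e)$ is independent over the first field, the time $e$ is fresh.

We use this three times.

- With $e=0$, time $0$ is fresh, so $Z'_o=Z_o$. Let $b_1$ be a nonconstant entry of $Z_o$.
- With $e=1$, time $1$ is fresh, so $q'_o=q_o$. Let $b_2$ be a nonzero entry of $q_o$. Multiplying all weights by $s$ leaves $b_1$ unchanged and multiplies $b_2$ by $s^{-2}$. As $b_1$ is nonconstant, $b_1$ and $b_2$ are algebraically independent.
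- With $e=2$, time $2$ is fresh.

Lemma 2 with $n=0$ now proves (a). ∎

We turn to the number of sensors. Let Eq. (4) run on an infinite connected graph in which every site has finitely many neighbors. A record involves only the sites within distance $M-1$ of the sensors, so the conclusions also hold on finite lattices that contain this neighborhood.

A *ray* is an infinite self-avoiding path. A finite set $\Gamma$ *cuts off* a set $S$ if it meets every ray that starts in $S$. Call $\Gamma$ *tight* if no set with fewer sites cuts it off. By Menger's theorem and König's lemma [18], the sites of a tight set start $|\Gamma|$ disjoint rays. These rays avoid the finite components of the complement of $\Gamma$, since they could leave such a component only through $\Gamma$. Disjoint paths play a similar role in linear network identification and in the recovery of unknown inputs [19].

**Lemma 3.** Let $\Gamma$ be tight, and let the weights and initial data be generic. Then the values $x_k(n)$, for $k\in\Gamma$ and $n<M$, have nonzero Jacobian with respect to the initial values at the first $M$ sites of the rays. For any two sites of a chain, this holds for all weights that are nonzero on the bonds, if the initial data are generic over the weights.

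*Proof.* The Jacobian is a polynomial, so it suffices to show that it is not identically zero. Give weight $1$ to each inward step along a ray, and weight $0$ to everything else. Then $x_k(n)$ is the $n$th iterate of $1-x^2$, applied to the initial value $n$ steps along the ray of $k$. The Jacobian matrix is diagonal with nonzero entries.

On a chain, use the two outward rays. The value $x_k(n)$ depends on the site $n$ steps along its own ray, and on no other ray site of index $n$ or more. The matrix is therefore triangular. Each diagonal entry is a product of factors $-2wx$ along a space-time diagonal, and is a nonzero polynomial by induction along that diagonal. ∎

By (F1), a tight boundary thus supplies the generic signal assumed in Theorem 2. The fits in Theorem 2(c) also extend to the whole lattice, since the initial values on the rays can be adjusted to keep $z$ unchanged.

Let $\kappa(\Omega)$ be the least size of a set that is disjoint from $\Omega$ and cuts it off.

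**Theorem 3.** Let $\Omega$ be finite and connected, and let all weights and initial data be generic.

(a) A finite record from $\kappa(\Omega)+1$ suitably placed sensors determines the weights of all sites of $\Omega$, up to relabeling, and uniquely on $\mathbb Z^d$.

(b) With at most $\kappa(\Omega)$ sensors, wherever they are placed, $\Omega$ contains a site whose weights are undetermined. For any record length, every sufficiently small change of these weights can be compensated by changing only the initial data.

(c) On the homogeneous chain with any $w_\pm\ne0$ and initial data generic over the weights, a finite record from any two sensors is fitted by all nearby $(F,D_d,D_c)$.

*Proof.* (a) Let $\Gamma$ attain $\kappa(\Omega)$. Suppose that $\Gamma'$ cuts off $\Gamma$. A ray from $\Omega$, after its last visit to $\Omega$, meets $\Gamma$ and then $\Gamma'$. So $\Gamma'\setminus\Omega$ cuts off $\Omega$, and $|\Gamma'|\ge|\Gamma|$. Hence $\Gamma$ is tight.

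The component of the complement of $\Gamma$ that contains $\Omega$ is finite. Its boundary is all of $\Gamma$, by minimality. Apply Lemma 3 and Theorem 2(a) to this component, with class (iii).

(b) Let $S$ be the set of sensors. Let $\Gamma$ be a smallest set that cuts off $S$, and take $\Gamma=S$ if possible. It is tight, because any set that cuts off $\Gamma$ also cuts off $S$. Let $E$ be the union of the components of the complement of $\Gamma$ that meet $S$. These components are finite.

If $\Gamma=S$, then $E$ is empty. Otherwise $|\Gamma|<|S|\le\kappa(\Omega)$, and $\Omega\not\subset E$ because $\Gamma$ cuts off $E$. In both cases there is a site $j\in\Omega\setminus E$.

Change the weights of $j$ slightly. By Lemma 3 and the implicit function theorem, we can restore the values on $\Gamma$ at all times $n<M$ by changing initial values outside $E$. The weights, initial values and boundary values of $E$ are then unchanged. So is the record, since $S\subset E\cup\Gamma$.

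(c) Apply the chain case of Lemma 3 and the implicit function theorem to the two sensor sites. ∎

For a box of side $\ell$ in $\mathbb Z^d$, the outward normal rays from its boundary sites are disjoint. The least number of sensors is therefore exactly
$$2d\,\ell^{d-1}+1, \tag{11}$$
and these sensors determine all $(2d+1)\ell^d$ weights. The cost grows with the surface of the subsystem rather than its volume. On a chain it is three sensors, for every subsystem length.

Finally we consider noise. On a chain or on $\mathbb Z^d$, Theorem 2(a) and (F2) make every parameter a rational function of a record of length $M=D+1$. The polynomial $R$ exists because the $D+1$ values of $y$ depend, given $z$, on only $D$ unknowns. Thus Theorem 1 applies whenever the records are exciting.

Independent runs with a bounded initial law whose finite-dimensional marginals have densities are exciting, by the law of large numbers. So is a single run of a chain whose boundary carries arbitrarily weak dynamical noise. Precisely, suppose that all states stay in $[-1,1]$, and that $z(n)$ has a uniformly bounded conditional density given the past. Divide time into blocks of $N+M$ steps, and record the last $M$ steps of each block.

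To verify Eq. (2), count time from the start of a block. For any starting state, $x_j(N)$ has degree $2^j$ in the left boundary value at time $N-j$, and does not depend on later left boundary values. The reachable states $x(N)$ therefore contain an open set. So a polynomial $G$ as in Eq. (2) is a nonzero polynomial in the boundary values of the block.

Its coefficients depend continuously on the starting state, which lies in a compact cube. Hence the measure of the set of boundary values with $|G|<\delta$ tends to zero with $\delta$, uniformly in that state. For some $\delta>0$, each block then has $|G|\ge\delta$ with conditional probability at least $1/2$. The strong law for bounded martingale differences gives Eq. (2) almost surely. No mixing assumption is used.

## IV. Parameter estimation using elimination for reaction-diffusion system

The Gray–Scott data of Ref. [2] were generated by an Euler discretization. We study the explicit finite-difference scheme on the infinite chain, with known time step $h>0$ and mesh size $\ell_0$:
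$$\begin{aligned}u_j(n+1)&=u_j+\alpha\,\Delta u_j+\varphi(1-u_j)-\rho_j,\\ v_j(n+1)&=\chi v_j+\beta(v_{j-1}+v_{j+1})+\rho_j .\end{aligned} \tag{12}$$
The right sides are evaluated at time $n$, with $\rho_j=hu_jv_j^2$ and $\Delta u_j=u_{j-1}-2u_j+u_{j+1}$. The parameters $\mu=(\alpha,\beta,\varphi,\chi)$ are related to the diffusion coefficients and rates by
$$\alpha=hD_u/\ell_0^2,\qquad \beta=hD_v/\ell_0^2,\qquad \varphi=hf,\qquad \chi=1-2\beta-h(f+k).$$
Only $u$ is measured. In this section the ground field is $\mathbb Q(h)$.

**Theorem 4.**

(a) For generic parameters and initial data, seven snapshots of $u$ at five adjacent sites determine $\alpha$, $\beta^2$, $\varphi$ and $\chi$. Given $D_v>0$, they determine all of $D_u,D_v,f,k$. They also determine $v^2$ at the three central sites at the first six times.

(b) Five snapshots from these sensors do not determine the parameters.

(c) Let $\alpha,\beta>0$, and let the solution be positive. Then any finite record of $u$ at any four sites is fitted by all nearby parameters.

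*Proof.* Place the five sensors at $j=-2,\dots,2$. The record is a polynomial function of $\mu$, the four values $u_{-1}(0),u_0(0),u_1(0),v_0(0)$, and the blocks
$$s(n)=\big(v_{-1}(n),\,v_1(n),\,u_{-2}(n),\,u_2(n)\big).$$
All these numbers are algebraically independent. Indeed, $v_{\pm1}(n)$ contains the term $\beta^nv_{\pm(n+1)}(0)$, and $u_{\pm2}(n)$ contains the term $\alpha^nu_{\pm(n+2)}(0)$. In the order listed, the Jacobian with respect to these initial values is triangular with nonzero diagonal.

Let $L_n$ be the algebraic closure of the field generated by $\mu$, the four initial values and $s(0),\dots,s(n-1)$. It contains $u_{\pm1}(n)$, $u_0(n)$, $v_0(n)$ and $u_0(n+1)$. Each $u_j(n)$ and $v_j(n)$ is a nonconstant polynomial in generic numbers, and so differs from $0$ and $1$.

(a) Subtracting the $u$ equations of the true solution and a fit gives, for $|j|\le1$ and $n\le5$,
$$hu_j\,(v_j'^2-v_j^2)=(\alpha'-\alpha)\Delta u_j+(\varphi'-\varphi)(1-u_j). \tag{13}$$
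Adjoin the four numbers $\mu'$. By (F3), one of the five blocks $s(0),\dots,s(4)$, say $s(n)$, is fresh. Let $K$ be the algebraic closure of $L_n(\mu')$, and let $t=(v_{\pm1}(n)^2,u_{\pm2}(n))$. By Eq. (13), $v_{\pm1}(n)$ and $v'_{\pm1}(n)$ are all roots in the sense of Lemma 1.

Suppose that $(\alpha',\varphi')\ne(\alpha,\varphi)$. Then $v'_1(n)^2-v_1(n)^2$ is a nonzero affine function of $u_2(n)$ alone. So $v_1(n)$ is proportional to none of the other three roots, and we may reverse its sign while fixing them and $K(t)$.

This reversal fixes $v'_0(n+1)$, by Eq. (12) and because $v'_0(n)\in K$. It also fixes $u_0(n+1)$ and $u_{\pm1}(n+1)$. By Eq. (13) at site $0$ and time $n+1$, it must therefore fix
$$v_0(n+1)^2=[c+\beta v_{-1}(n)+\beta v_1(n)]^2,\qquad c\in K.$$
This is impossible, since $\beta v_1(n)[c+\beta v_{-1}(n)]\ne0$. Hence $\alpha'=\alpha$ and $\varphi'=\varphi$.

Equation (13) now gives $v'_j(n)=\varepsilon_j(n)v_j(n)$ with signs $\varepsilon_j(n)=\pm1$, for $|j|\le1$ and $n\le5$. For $n\le4$, the $v$ equation of the fit at site $0$ becomes
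$$\varepsilon_0(n+1)\,[\chi v_0+\beta(v_{-1}+v_1)+\rho_0]=\chi'\varepsilon_0v_0+\beta'(\varepsilon_{-1}v_{-1}+\varepsilon_1v_1)+\rho_0, \tag{14}$$
with unmarked quantities taken at time $n$.

The cases $n=0,1$ form a linear system for $\chi'$ and $\beta'$ over $L_2$. Its determinant is nonzero, because $v_0(0)\ne0$ and $v_{\pm1}(1)$ are independent over $L_1$. Thus $\chi',\beta'\in L_2$.

For $n=3,4$, comparing coefficients of $v_{\pm1}(n)$ over $L_n$ gives $\beta'=\pm\beta$ and
$$[\varepsilon_0(n+1)-1]\,hu_0(n)v_0(n)^2+[\varepsilon_0(n+1)\chi-\varepsilon_0(n)\chi']\,v_0(n)=0 .$$
Here $u_0(n)$ and $\chi'$ lie in $L_{n-1}$, while $v_0(n)$ is transcendental over $L_{n-1}$. Both brackets therefore vanish. The case $n=3$ gives $\varepsilon_0(4)=1$, and the case $n=4$ then gives $\chi'=\chi$.

(b) The 25 entries of a record of length five depend on 26 freely variable numbers: four parameters, four initial values, ten values $u_{\pm2}(n)$ and eight values $v_{\pm1}(n)$. The rank of this map is locally constant at a generic point, so the level set there has positive dimension. For fixed $\mu$, the record determines the other 22 numbers up to signs. Hence $\mu$ varies along the level set.

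(c) Let the sensors be at $j_1<j_2<j_3<j_4$. By the triangular dependence used above, the values of $u$ and $v$ at $j_1$ and $j_4$ at all times $n<M$ can be prescribed freely through the exterior initial data. The initial values between these sites are also free. Hold $u_{j_1}$ and $u_{j_4}$, together with $u_{j_2}(0)$ and $u_{j_3}(0)$, at their recorded values.

For $1\le n<M$, choose the free variable
$$\xi_n=v_{j_2-i}(n-1-i),\qquad i=\min(n-1,\;j_2-j_1).$$
Define $\eta_n$ symmetrically, to the right of $j_3$. A perturbation travels at most one site per step, and needs one on-site step to pass from $v$ to $u$. So $\xi_n$ affects $u_{j_2}$ no earlier than time $n$, and $u_{j_3}$ only later.

The derivative $\partial u_{j_2}(n)/\partial\xi_n$ is a sum over paths with $i$ steps to the right and one on-site step. Each term is a product of factors $\alpha$ or $\beta$ and one factor $-2huv$, so it is negative. The path whose on-site step is at $j_2$ is always present. The same holds for $\eta_n$ and $u_{j_3}(n)$.

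The Jacobian of the $(u_{j_2}(n),u_{j_3}(n))$ with respect to the $(\xi_n,\eta_n)$ is therefore triangular and invertible. By the implicit function theorem, any small change of $\mu$ can be compensated. ∎

By (F2), $\alpha$, $\beta^2$, $\varphi$ and $\chi$ are rational functions of the 35 recorded numbers. These numbers depend on only 34 variables, so a polynomial $R$ as in Eq. (1) exists. Theorem 1 then estimates all four physical parameters with error $O_P(T^{-1/2})$ from exciting records, such as the independent runs described in Sec. III. The diffusion coefficients and the reaction rates come from the same scalar data, whereas Ref. [2] estimated them in separate stages.

## V. Conclusion

For the logistic CML with site-dependent weights, the smallest sufficient number of sensors is the size of a minimum cut plus one. For the placement of Theorem 2, the threshold for uniqueness is $N+p$ or $N+p+1$ snapshots. For the finite-difference Gray–Scott model with scalar data, the smallest number of sensors is five. Table I collects these counts.

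The results have several limits. Uniqueness is proved for generic initial data, and the noise bound needs condition (2), which can fail on a periodic attractor. The polynomials in Eq. (3) and the constants in Theorem 1 may be very large for large subsystems, and we make no claim of computational efficiency. The lower bounds on sensors concern finite records with unknown initial data, so they do not exclude methods that assume a known invariant measure. Section IV concerns the difference scheme sampled at every step, and the number of point sensors needed for the continuum equation is not settled here.

**TABLE I.** Data that suffice for uniqueness without noise. Each sensor count obtained here is minimal.

| Model | Parameters | Sites used in Ref. [2] | Sensors | Snapshots |
|---|---|---|---|---|
| Homogeneous chain, adjacent sensors | 3 | 31 | 3 | 5 |
| Window of 31 sites, independent weights at the 29 inner sites | 87 | not treated | 3 | 117 |
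| Box of side $\ell$ in $\mathbb Z^d$, independent weights | $(2d+1)\ell^d$ | not treated | $2d\ell^{d-1}+1$ | $(2d+2)\ell^d+1$ |
| Gray–Scott scheme, $u$ only | 4 | 80 (for $f,k$) | 5 | 7 |
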